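# One Hedge per unit: a short proof of no-regret bidding in uniform-price auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brânzei, Derakhshan, Golrezaei and Han proved that a bidder in $T$ repeated $K$-unit uniform-price auctions can guarantee regret $O(v_1\sqrt{K^3T\log T})$ in time $O(T^2)$. The known proofs encode bid vectors as paths in a graph and simulate exponential weights over all paths. We give a short, self-contained proof that uses only $K$ ordinary copies of Hedge and a running maximum. The same argument gives their offline and bandit theorems. An optional refinement lowers the regret to $O(v_1K\sqrt{T\log(KT)})$, which matches their lower bound up to the logarithmic factor.

## 1. Introduction

### The model and the theorem

A seller offers $K$ identical units in each of $T\ge2$ rounds. Our bidder has marginal values $v_1\ge\dots\ge v_K\ge0$. In each round, she and every opponent submit a *bid vector* $b_1\ge\dots\ge b_K\ge0$. The $K$ highest bids win, with ties broken by player name.

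Every unit is sold at the $(K+\delta)$-th highest bid, where $\delta\in\{0,1\}$ specifies the pricing rule. If our bidder wins $x$ units at price $p$, her utility is $u(b)=\sum_{j\le x}(v_j-p)$. If she bids $b^t$ in round $t$, her regret is

$$\mathrm{Reg}=\sup_\beta\sum_{t=1}^T u^t(\beta)-\sum_{t=1}^T\mathbb E\,u^t(b^t),$$

where $\beta$ ranges over all real bid vectors.

Under *full information* she sees the opposing bids after each round. Under *bandit feedback* she sees only the price and her allocation. Running time counts operations on real numbers. As in [1], it excludes input, output, and sorting the opposing bids.

The main learning theorem of [1] is the following. The explicit constant and the last sentence are additions.

**Theorem 1** ([1, Theorem 2]). *For either pricing rule, there is a full-information algorithm that runs in time $O(T^2)$ and, for every sequence of opposing bids, satisfies*

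$$\mathrm{Reg}\le 3v_1\sqrt{K^3T\ln T}.$$

*For $K\le T$ its running time is $O(K^{1/2}T^{3/2})$.*

Our bid distribution is a deterministic function of the past opposing bids. The bound therefore also holds against adaptive opponents, with each expectation taken over the current round's draw.

### Previous work

The proof in [1] telescopes the utility into functions of pairs of consecutive bids and makes these the edge weights of a directed acyclic graph. It runs Hedge over the exponentially many paths using the weight pushing of Takimoto and Warmuth [6], and verifies this simulation by two inductions. The same paper proves a worst-case lower bound of $\Omega(v_1K\sqrt T)$ and asks whether it is tight.

Potfer, Baudry, Richard, Perchet and Wan [2] give the simplest previous utility decomposition that I know. They encode a bid vector by "bid" and "bid-gap" variables, remove ties by a perturbation, and again use weight pushing. Taking $v_1\le1$, they recover $\tilde O(K^{3/2}\sqrt T)$ under full information and improve the bandit rate to $\tilde O(K^{4/3}T^{2/3})$. The later algorithm in [4] keeps this encoding and solves a convex program in each round.

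The rate $\tilde O(K\sqrt T)$ is known for i.i.d. opposing bids (Potfer and Perchet [3]) and for the pay-as-bid format (Galgana and Golrezaei [5]).

### What is new

Our proof of Theorem 1 rests on two observations.

1. On a price grid, the utility is essentially a linear combination of the **single-bid** indicators $\mathbb 1\{b_j\ge y\}$, with total absolute weight at most $2Kv_1$. One identity covers both pricing rules, and ties need no separate treatment.
2. Such a reward can be learned by **one ordinary Hedge per unit**. A running maximum makes the bids monotone. A termwise inequality, (6) below, bounds the bidder's regret by the sum of the $K$ individual regrets.

The proof needs no graph, path encoding, exponential family of experts, weight pushing, or projection. It is contained in Section 2, and its only outside ingredient is Hoeffding's lemma.

The remaining sections are not needed for Theorem 1. Section 3 derives the other two algorithmic theorems of [1]. Section 4 proves the bound $O(v_1K\sqrt{T\log(KT)})$ for adversarial bids, which to my knowledge is new. We do not revisit the lower bound or the equilibrium results of [1].

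Several general ideas are borrowed. Rounding with one shared random threshold underlies the Lovász extension and was used online by Hazan and Kale [9]. Tail probabilities serve as coordinates for first-price bidding in [10]. Enforcing a constraint by modifying the rewards of an unconstrained learner is in the spirit of Cutkosky and Orabona [11].

## 2. Proof of Theorem 1

The zero bid vector always has nonnegative utility, so its regret is at most $v_1KT$. This settles the cases $v_1=0$ and $K>T$. From now on, scale so that $v_1=1$.

Fix an integer $N\ge1$ and let $G=\{1/N,2/N,\dots,1\}$. A *grid vector* is a bid vector with entries in $G\cup\{0\}$. A *table* is a real function on $[K]\times G$. Tables carry the usual inner product and $\ell_1$ norm. A grid vector $z$ has the table

$$\chi_z(j,y)=\mathbb 1\{z_j\ge y\}.$$

Write $z\wedge v$ for the coordinatewise minimum. For a bid vector $\beta$, let $\hat\beta_j$ be the least point of $G$ strictly above $\beta_j$, or $1$ if there is none.

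### 2.1 The utility as a sum of thresholds

**Lemma 2.** *From the opposing bids of a round one can compute, in time $O(KN)$, a table $w$ with $\|w\|_1\le2K$ such that*

$$u(z\wedge v)\ge\langle w,\chi_z\rangle\qquad\text{and}\qquad u(\beta)\le\langle w,\chi_{\hat\beta}\rangle+K/N$$

*for every grid vector $z$ and every bid vector $\beta$.*

*Proof.* Let $c_1\le\dots\le c_K$ be the $K$ highest opposing bids. If $b$ wins $x$ units, the winning bids are $b_1,\dots,b_x,c_{x+1},\dots,c_K$. The price $p=p(b)$ separates winning from losing bids, so

$$c_j\le p\le b_j\quad(j\le x),\qquad b_j\le p\le c_j\quad(j>x).\tag{1}$$

Hence the utility is the Vickrey utility minus a surcharge:

$$u(b)=\sum_{j\le x}(v_j-c_j)-P(b),\qquad P(b)=\sum_{j=1}^K\bigl(p(b)-c_j\bigr)^+.\tag{2}$$

We first prove the two inequalities for the function

$$R(z)=\sum_{j=1}^K(v_j-c_j)^+\,\mathbb 1\{z_j>c_j\}-P(z).$$

Apply (1) to $b=z\wedge v$. The $j$-th summand of $R(z)$ is at most $v_j-c_j$ for $j\le x$, and it is zero for $j>x$. Also $P(b)\le P(z)$, because $b\le z$. Thus $u(z\wedge v)\ge R(z)$.

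If $\beta$ wins a $j$-th unit and $v_j>c_j$, then $c_j\le\beta_j$ and $c_j<1$, so $\hat\beta_j>c_j$. Passing from $\beta$ to $\hat\beta$ raises each bid, and hence the price, by at most $1/N$. Thus $u(\beta)\le R(\hat\beta)+K/N$.

It remains to write $R(z)=\langle w,\chi_z\rangle$. Put $c_{K+1}=\infty$ and $b_{K+1}=0$. For $c_k\le s<c_{k+1}$, exactly $K-k$ opposing bids exceed $s$. So $p(b)>s$ if and only if $b_{k+\delta}>s$, and

$$P(b)=\sum_{j=1}^K\int_{c_j}^\infty\mathbb 1\{p(b)>s\}\,ds=\sum_{k=1}^K k\int_{c_k}^{c_{k+1}}\mathbb 1\{b_{k+\delta}>s\}\,ds.\tag{3}$$

For $y\in G$ let $I_y=[y-1/N,y)$. If $s\in I_y$, then $z_j>s$ if and only if $z_j\ge y$. Therefore $R(z)=\langle w,\chi_z\rangle$ with $w=g-\ell$, where

$$g(j,y)=(v_j-c_j)^+\,\mathbb 1\{c_j\in I_y\},\qquad \ell(k+\delta,y)=k\,\bigl|I_y\cap[c_k,c_{k+1})\bigr|\quad(1\le k\le K-\delta),$$

and the other entries of $\ell$ are zero. These tables are nonnegative and satisfy

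$$\sum_y g(j,y)\le1\ \text{ for each }j,\qquad\sum_j\ell(j,y)\le K/N\ \text{ for each }y.\tag{4}$$

So $\|w\|_1\le2K$. ∎

### 2.2 One Hedge per unit

Hedge [7] on $n$ actions, with rate $\eta>0$ and rewards $f^1,f^2,\dots$, uses the distribution $\pi^t(a)\propto\exp(\eta\sum_{\tau<t}f^\tau(a))$. If $\max f^t-\min f^t\le\rho_t$, then every action $a$ satisfies

$$\sum_t\bigl(f^t(a)-\mathbb E_{\pi^t}f^t\bigr)\le\frac{\ln n}{\eta}+\frac\eta8\sum_t\rho_t^2.\tag{5}$$

Here is the textbook proof [8, Theorem 2.2]. Let $\Phi_t=\ln\sum_{a'}\exp(\eta\sum_{\tau\le t}f^\tau(a'))$. Then $\Phi_0=\ln n$ and $\Phi_T\ge\eta\sum_tf^t(a)$. Hoeffding's lemma gives

$$\Phi_t-\Phi_{t-1}=\ln\mathbb E_{\pi^t}e^{\eta f^t}\le\eta\,\mathbb E_{\pi^t}f^t+\eta^2\rho_t^2/8.$$

Summing proves (5). The bound holds for every reward sequence, so $f^t$ may depend on $\pi^t$.

Call a table $Q$ *monotone* if it takes values in $[0,1]$ and is nonincreasing in both arguments.

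**Lemma 3.** *Let $\eta>0$ and let $w^1,w^2,\dots$ be arbitrary tables. One can deterministically compute a monotone table $Q^t$ from $w^1,\dots,w^{t-1}$, in time $O(KN)$ per round, so that every nonincreasing $z\in G^K$ satisfies*

$$\sum_t\langle w^t,\chi_z-Q^t\rangle\le\frac{K\ln N}{\eta}+\frac\eta8\sum_t\|w^t\|_1^2.$$

*Proof.* Run $K$ copies of Hedge on $G$, and suppress the index $t$. Let $A(i,y)$ be the probability that copy $i$ gives to $\{a\ge y\}$. Output the monotone table

$$Q(j,y)=\max_{i\ge j}A(i,y).$$

When $w$ arrives, assign each cell $(j,y)$ to one copy $i$:

- if $w(j,y)\ge0$, take $i=j$;
- if $w(j,y)<0$, take an $i\ge j$ that attains the maximum defining $Q(j,y)$.

Give copy $i$ the reward $f_i(a)=\sum w(j,y)\,\mathbb 1\{a\ge y\}$, summed over the cells assigned to it. Every cell $(j,y)$ and its copy $i$ satisfy

$$w(j,y)\bigl(\mathbb 1\{z_j\ge y\}-Q(j,y)\bigr)\le w(j,y)\bigl(\mathbb 1\{z_i\ge y\}-A(i,y)\bigr).\tag{6}$$

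In the first case this holds because $Q(j,y)\ge A(j,y)$. In the second it holds because $Q(j,y)=A(i,y)$ and $z_j\ge z_i$.

Summing (6) over the cells gives

$$\langle w,\chi_z-Q\rangle\le\sum_i\bigl(f_i(z_i)-\mathbb E_{\pi_i}f_i\bigr).$$

The ranges $\max f_i-\min f_i$ sum to at most $\|w\|_1$, so their squares sum to at most $\|w\|_1^2$. Now sum over the rounds and apply (5) to each copy.

A round takes time $O(KN)$. Suffix sums give $A$, running maxima give $Q$ and the assignment, and prefix sums give the $f_i$. ∎

### 2.3 The bidding algorithm

To *play* a monotone table $Q$, draw one uniform $U\in(0,1]$, set

$$z_j=\tfrac1N\,\#\{y\in G:Q(j,y)\ge U\},$$

and bid $z\wedge v$. By monotonicity, $z$ is a grid vector, and $z_j\ge y$ if and only if $U\le Q(j,y)$. So $\mathbb E\chi_z=Q$, and by Lemma 2 the expected utility is at least $\langle w,Q\rangle$.

Feed the tables $w^t$ of Lemma 2 to Lemma 3, and play $Q^t$ in round $t$. Taking $\hat\beta$ as the comparator in Lemma 3 gives

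$$\mathrm{Reg}\le\frac{KT}N+\frac{K\ln N}\eta+\frac{\eta TK^2}2.$$

Choose $N=\lceil\sqrt{T/K}\,\rceil\le T$ and $\eta=\sqrt{2\ln T/(KT)}$. Then

$$\mathrm{Reg}\le\sqrt{K^3T}+\sqrt{2K^3T\ln T}\le3\sqrt{K^3T\ln T}.$$

Since $K\le T$, the total time is $O(TKN)=O(K^{1/2}T^{3/2})$, which is $O(T^2)$. This proves Theorem 1. ∎

## 3. The offline and bandit theorems

**Theorem 4** ([1, Theorem 1]). *Suppose all bids are restricted to multiples of $\varepsilon>0$. Given the opposing bids of $T$ rounds, an optimal fixed bid vector can be computed in polynomial time.*

*Proof.* Order equal opposing bids by the tie rule. The bidder wins a $j$-th unit exactly when $b_j$ outranks $c_j$. So (2) and (3) write her total utility explicitly as $\sum_jF_j(b_j)$.

Let $S$ consist of $0$ and all the numbers $c_j^t$ and $c_j^t+\varepsilon$. Then $|S|\le2KT+1$. Rounding bids down to $S$ preserves every comparison with every $c_j^t$ and raises no price. So it suffices to optimize over bids in $S$. For $s\in S$, compute

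$$M_{K+1}(s)=0,\qquad M_j(s)=\max_{a\in S,\ a\le s}\bigl(F_j(a)+M_{j+1}(a)\bigr).$$

The optimum is $M_1(\max S)$, and the maximizers give an optimal vector. ∎

**Theorem 5.** *For either pricing rule, there is a bandit algorithm that runs in time $O(T^{4/3})$ and, for every fixed sequence of opposing bids, satisfies*

$$\mathrm{Reg}\le5v_1KT\min\{\gamma,1\},\qquad\text{where }\gamma=(K^3\ln T/T)^{1/3}.$$

This implies [1, Theorem 3]. The regret bound there is $O(v_1KT\min\{\gamma^{3/4},1\})$. The time bound there is $O(KT+K^{-5/4}T^{7/4})$, and

$$T^{4/3}=KT\,(T/K^3)^{1/3}\le KT\bigl(1+(T/K^3)^{3/4}\bigr)=KT+K^{-5/4}T^{7/4}.$$

The bandit bound of [2] has a better dependence on $K$ than ours.

*Proof.* If $\gamma\ge1$, bid zero. Otherwise take $N=\lceil1/\gamma\rceil\le T$ and $\eta=\gamma^2/K^3$.

*Splitting the table.* Collecting the endpoints in (3) gives $R=\sum_{k=1}^KR_k$, where

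$$R_k(z)=(v_k-c_k)^+\mathbb 1\{z_k>c_k\}-k\,(z_{k+\delta}-c_k)^++(k-1)(z_{k-1+\delta}-c_k)^+,$$

and the last term is absent for $k=1$. On grid vectors, $(z_j-c)^+=\sum_y|I_y\cap[c,\infty)|\,\chi_z(j,y)$. Hence $w=\sum_kw_k$, where $w_k$ depends on the opposing bids only through $\min(c_k,1)$, and $\|w_k\|_1\le2K$.

*Probing.* To probe $k$, bid $1$ on the first $k-1+\delta$ units and $0$ on the others. For $0\le s<1$, the price exceeds $s$ exactly when at least $K-k+1$ opposing bids do, that is, when $c_k>s$. So $\min(p,1)=\min(c_k,1)$, and the price reveals $w_k$. A probe has utility at least $-K$, while $\langle w,Q\rangle\le K$ for every monotone $Q$ by (4).

*The algorithm.* In each round, with probability $\gamma$, probe a uniformly random $k$ and set $\tilde w=(K/\gamma)w_k$. Otherwise play $Q^t$ and set $\tilde w=0$. Feed $\tilde w$ to Lemma 3.

Given the past, $Q^t$ is fixed, $\mathbb E\tilde w=w$, and $\mathbb E\|\tilde w\|_1^2\le4K^4/\gamma$. The expected utility is at least $\langle w,Q^t\rangle-2\gamma K$. Taking expectations in Lemma 3 and using Lemma 2,

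$$\mathrm{Reg}\le\frac{KT}N+2\gamma KT+\frac{K\ln T}\eta+\frac{\eta TK^4}{2\gamma}\le\Bigl(1+2+1+\frac12\Bigr)\gamma KT.$$

The time is $O(TKN)=O(KT/\gamma)=O(T^{4/3})$. ∎

## 4. A near-optimal regret bound

Lemma 3 loses a factor $\sqrt K$ because one copy of Hedge may receive all the negative weight. By (4), however, that weight is spread thinly over the prices. This suggests adding one Hedge per price. The aim is the saving achieved by Component Hedge [12], with the classical greedy matching argument in place of its projection.

**Theorem 6.** *For either pricing rule, there is a full-information algorithm that runs in time $O(KT^{3/2}\log(KT))$ and, for every sequence of opposing bids, satisfies*

$$\mathrm{Reg}\le v_1K\sqrt T\,\Bigl(1+\sqrt{2\ln T}+\sqrt{2\ln(K+1)}\Bigr).$$

*Proof.* Let $N=\lceil\sqrt T\rceil$ and $\kappa=K/N$. Each unit $j$ runs Hedge on $G$, and $A(j,y)$ is its probability of $\{a\ge y\}$. Each price $y\in G$ runs Hedge on $\{0,\dots,K\}$, and $B(j,y)$ is its probability of $\{d\ge j\}$. Put $D=A-B$.

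*A greedy matching.* Give each unit capacity $1$ and each price capacity $\kappa$, and start with the table $m=0$. Scan the cells with $D>0$ in decreasing order of $D$. At $(j,y)$, set $m(j,y)$ to the smaller of the remaining capacities of $j$ and $y$, and subtract it from both.

Let $\alpha_j$ be the value of $D$ at the cell where the capacity of $j$ first runs out, or $0$ if it never does. Define $\lambda_y$ in the same way for the price $y$. Then

$$D(j,y)\le\alpha_j+\lambda_y\ \text{ for all }(j,y),\qquad\sum_j\alpha_j+\kappa\sum_y\lambda_y\le2\langle m,D\rangle.\tag{7}$$

The first inequality is trivial if $D(j,y)\le0$. Otherwise, $j$ or $y$ is exhausted once $(j,y)$ has been scanned, and this happened at a cell of value at least $D(j,y)$.

For the second, an exhausted unit $j$ has mass $1$ on cells of value at least $\alpha_j$. Hence $\sum_j\alpha_j\le\langle m,D\rangle$. In the same way, $\kappa\sum_y\lambda_y\le\langle m,D\rangle$.

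*The bid.* Play the monotone table

$$Q(j,y)=\max_{i\ge j}\bigl(A(i,y)-\alpha_i\bigr)^+.$$

Clearly $Q(j,y)\ge A(j,y)-\alpha_j$. Also $Q(j,y)\le B(j,y)+\lambda_y$, by (7) and because $B$ is nonnegative and nonincreasing in $j$. With $w=g-\ell$, (4) and (7) give

$$\langle w,Q\rangle\ge\langle g,A\rangle-\langle\ell,B\rangle-\sum_j\alpha_j-\kappa\sum_y\lambda_y\ge\langle g-2m,A\rangle+\langle2m-\ell,B\rangle.$$

Thus every nonincreasing $z\in G^K$ satisfies

$$\langle w,\chi_z-Q\rangle\le\langle g-2m,\chi_z-A\rangle+\langle2m-\ell,\chi_z-B\rangle.\tag{8}$$

*The rewards.* Give unit $j$ the reward $a\mapsto\sum_{y\le a}(g-2m)(j,y)$. Give price $y$ the reward $d\mapsto\sum_{j\le d}(2m-\ell)(j,y)$. By (4) and the capacities, these rewards have ranges at most $2$ and $2\kappa$, respectively.

The right side of (8) is exactly the sum of the learners' one-round regrets. Here unit $j$ is compared with the action $z_j$, and price $y$ with the action $\#\{j:z_j\ge y\}$. For $n$ actions and range $\rho$, the best rate in (5) gives regret at most $\rho\sqrt{(T\ln n)/2}$. Summing (8) over the rounds and using Lemma 2,

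$$\mathrm{Reg}\le\frac{KT}N+K\sqrt{2T\ln N}+N\kappa\sqrt{2T\ln(K+1)}.$$

Since $\sqrt T\le N\le T$ and $N\kappa=K$, the claimed bound follows. The cost of each round is dominated by sorting $KN$ cells. ∎

Together with the lower bound of [1], Theorem 6 determines the minimax full-information regret up to a factor $O(\sqrt{\log(KT)})$. We leave open whether this factor can be removed.
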